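\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\md}{\mathbb{D}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\tp}{\overset{P}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DA}{\mathrm{DA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On necessary and sufficient conditions for weak convergence of absorption times of death Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the absorption time of the death Markov chain on $\mn$ which starts at $n$ and whose decrements are distributed as a random variable $\xi$, conditioned on keeping the chain in $\mn$. Iksanov and M\"ohle determined when $X_n$, centered and normalized, has a non-degenerate weak limit if $\me\xi<\infty$. They left open the case $\me\xi=\infty$, in particular that of slowly varying tails.

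We solve this problem for every $\xi$ whose tail is not of order $n^{-o(1)}$, and for every $\xi$ with almost decreasing probabilities. A limit exists if and only if either $\xi$ is attracted to a stable law, or the function $V(x)=\int_0^x y\,(\me\xi1_{\{\xi\le y\vee1\}})^{-2}dy$ is slowly varying. In the second case the limit is normal and the variance of $X_n$ is of order $V(n)$.

We also show that, without any assumption, convergence cannot be decided from the asymptotics of the tail of $\xi$ and of $V$.
\end{abstract}

\section{Introduction and main results}\label{intro}
Consider a Markov chain on $\mn=\{1,2,\ldots\}$ which moves from $n\ge2$ to $n-k$, $1\le k<n$, with probability $p_k/(p_1+\cdots+p_{n-1})$. Here $p_k=\mmp\{\xi=k\}$ is a distribution on $\mn$ with $0<p_1<1$. Let $X_n$ be the number of steps the chain needs to get from $n$ to $1$. Equivalently, $X_n$ counts the jumps of a random walk with step $\xi$ in which all jumps that would reach the barrier $n$ are suppressed. We ask for which $\xi$ there are $a_n>0$, real $b_n$ and a non-degenerate random variable $\Theta$ such that
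\begin{equation}\label{conv}
\frac{X_n-b_n}{a_n}\ \dod\ \Theta .
\end{equation}

Write $\xi\in\DA$ if $\xi$ is in the domain of attraction of a stable law with index $\alpha\in(0,2]$. Iksanov and M\"ohle \cite[Theorems 1.2, 1.4, 1.5]{IM} proved that $\xi\in\DA$ implies (\ref{conv}). The limit is stable for $\alpha\ge1$, and an exponential integral of a subordinator for $\alpha<1$. They proved the converse when $\me\xi<\infty$. In their Section 10 they asked for necessary and sufficient conditions when $\me\xi=\infty$, and singled out slowly varying tails as a case beyond their method.

Later work extended the direct statements to wider classes of chains. Haas and Miermont \cite{HM} and Bertoin and Kortchemski \cite{BK} obtained self-similar scaling limits, and Alsmeyer and Marynych \cite{AM} developed renewal approximations. To our knowledge, neither a converse for $\me\xi=\infty$ nor a limit law for slowly varying tails has been obtained.

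Throughout, $F(x):=\mmp\{\xi\le x\}$, $\bar F:=1-F$, and $\md$ denotes the variance. The letters $c,C$ stand for positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Put
$$
\mu(x):=\me\xi1_{\{\xi\le x\vee1\}},\qquad V(x):=\int_0^x\frac{y\,dy}{\mu(y)^2}.
$$
We need only one of the following two assumptions.
\begin{enumerate}
\item[(P)] $\liminf_{n\to\infty}n^\eps\bar F(n)<\infty$ for some $\eps>0$.
\item[(M)] There are $\kappa$ and $k_0\in\mn$ such that $p_m\le\kappa p_k$ whenever $m\ge k\ge k_0$.
\end{enumerate}
Assumption (P) involves no regularity, and fails only if $\bar F(n)=n^{-o(1)}$. Assumption (M) holds if $(p_k)$ is eventually non-increasing, or regularly varying.

\begin{thm}\label{main}
If (P) or (M) holds, then the following assertions are equivalent.
\begin{enumerate}
\item[(i)] Relation (\ref{conv}) holds for some $a_n$, $b_n$ and some non-degenerate $\Theta$.
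\item[(ii)] Either $\xi\in\DA$, or $V$ is slowly varying at $\infty$.
\end{enumerate}
The two alternatives in (ii) exclude each other, and the second one cannot occur under (P).
\end{thm}

The next two theorems describe the second alternative. Together with Theorem \ref{main} they show that, under (P) or (M), the list of limit laws in \cite{IM} is complete.

\begin{thm}\label{clt}
If (M) holds and $V$ is slowly varying, then $\md X_n\asymp V(n)$, and $(X_n-\me X_n)/\sqrt{\md X_n}$ converges to the standard normal law, weakly and with all moments.
\end{thm}

\begin{thm}\label{const}
If $k\mapsto kp_k$ is slowly varying, then Theorem \ref{clt} applies, and
$$
\me X_n\sim\frac1{\zeta(2)}\int_1^n\frac{dy}{\mu(y)},\qquad
\md X_n\sim\frac{2\zeta(3)}{\zeta(2)^3}\,V(n),
$$
where $\zeta$ is the Riemann zeta function.
\end{thm}

For example, if $p_k\sim C/(k\log^\beta k)$ with $\beta>1$, then $X_n$ is asymptotically normal, with mean of order $\log^{\beta+1}n$ and variance of order $\log^{2\beta+1}n$.

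\begin{rem}
Normal limits of a similar shape are known for regenerative compositions \cite{GPY,BG,GI} and for the number of collisions in the $\beta(2,b)$-coalescent \cite{IMM}, where for $b=1$ the same zeta values appear. Those chains do not have the present transition probabilities. The proofs rely on an underlying subordinator, in \cite{GPY,IMM} combined with the contraction method \cite{NR}.
\end{rem}

One would like to drop the assumptions of Theorem \ref{main} altogether. This is impossible.

\begin{thm}\label{counter}
There are two distributions with $\bar F(n)\sim c/\log n$ and $V(n)\sim C\log^5n$, with the same constants $c$ and $C$, such that $X_n$ is asymptotically normal for the first one, whereas (\ref{conv}) fails for the second one for every choice of $a_n$ and $b_n$.
\end{thm}

The technique can be summarized as follows. For the converse we rescale the chain along a suitable subsequence. By (\ref{conv}), the absorption times from all starting points of the same order then have limits of one type. Comparing their right tails forces the rescaled jump measure to be homogeneous. This is a counterpart of the converse theorem of Darling and Kac \cite{DK} for occupation times, although the proof is different. The boundary case $\alpha=1$ is reduced to a random walk by the coupling of \cite{IM}. For the normal limit we sample the chain at the scales on which macroscopic jumps are frequent. There it satisfies Doeblin's condition, and martingale methods apply.

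Section \ref{pass} contains two elementary lemmas, Section \ref{converse} a converse result valid for every $\xi$ with infinite mean, and Section \ref{mono} the estimates under (M). Theorems \ref{clt}, \ref{main}, \ref{const} and \ref{counter} are proved in Sections \ref{pclt}, \ref{pmain}, \ref{pconst} and \ref{pcounter}. Section \ref{general} states what remains open. Standard facts on regular variation are taken from \cite{BGT,Feller}.

\section{Passage times}\label{pass}
We shift the state space by one. Under $\mmp_x$, let $(Z_k)$ be the chain on $\{0,1,\ldots\}$ which starts at $x$, is absorbed at $0$, and has at $z\ge1$ a decrement $I_z$ distributed as $\xi$ given $\xi\le z$. Put
$$
\tau_y:=\min\{k\ge0:Z_k\le y\},\quad A:=\tau_0,\quad h(x):=\me_xA,\quad v(x):=\md_xA .
$$
Under $\mmp_x$ the variable $A$ has the law of $X_{x+1}$. Further, put
$$
t(x):=\frac{x}{\mu(x)},\qquad G(x):=\int_0^x\frac{du}{\mu(u)},\qquad
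\Gamma(y,x):=\int_0^x\frac{du}{\mu(u\vee y)} .
$$
Then $t(x)\to\infty$, and $t(y)\le2t(x)$ for $x\le y\le2x$. The function $\Gamma(y,\cdot)$ is concave, and $\Gamma(y,x)=t(y)+G(x)-G(y)\ge t(x)$ for $x\ge y$. Since $xV'(x)=t(x)^2$ almost everywhere and
\begin{equation}\label{Vt}
V(x)-V(x/2)\ \ge\ \tfrac38\,t(x)^2,
\end{equation}
$V$ is slowly varying if and only if $t(x)^2=o(V(x))$.

\begin{lemma}\label{time}
For $r\in\mn$ we have $\me_x\tau_y^r\le r!\,\Gamma(y,x)^r$.
\end{lemma}
\begin{proof}
For $z>y$ we have $\Gamma(y,z)-\Gamma(y,z-I_z)\ge I_z/\mu(z)$ and $\me I_z\ge\mu(z)$. Thus $k+\Gamma(y,Z_k)$ is a supermartingale up to time $\tau_y$, which settles $r=1$. For general $r$ apply the Markov property repeatedly in $\tau_y^r\le r!\sum_{0\le k_1\le\cdots\le k_r}1_{\{k_r<\tau_y\}}$.
\end{proof}

\begin{lemma}\label{big}
Fix $b\ge1$. Call a jump big if it exceeds $b$, and small otherwise. Let $q(m)$ be the $\mmp_m$-probability that a big jump ever occurs.
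\begin{enumerate}
\item[(a)] The sum of the small jumps among the first $k$ jumps has mean at most $k\mu(b)/p_1$.
\item[(b)] If $0<q\le q(m^*)$, then $q\le q(m)\le q+\bar F(b)/p_1$ for some $m\in(b,m^*]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $F(z)\ge p_1$. For (b) take the least $m$ with $q(m)\ge q$, and use $q(m)\le\bar F(b)/p_1+\max_{m'<m}q(m')$.
\end{proof}

\section{A converse result}\label{converse}
In this section we assume that $\me\xi=\infty$ and that (\ref{conv}) holds. Neither (P) nor (M) is needed. Call a triple of sequences $(n_j,g_j,l_j)$ with $n_j\to\infty$, $g_j>0$ and $0\le l_j=o(n_j)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\omega(\delta):=\limsup_j\Gamma(l_j,\delta n_j)/g_j\to0$ as $\delta\downarrow0$;
\item[(A2)] $\liminf_jt(\delta n_j)/g_j>0$ for some $\delta>0$;
\item[(A3)] there are constants $\beta_j$ such that $\sup_{x>l_j}\mmp_x\{|A-\tau_{l_j}-\beta_j|>\eps g_j\}\to0$ for each $\eps>0$.
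\end{enumerate}
Note that (A1) implies $g_j\to\infty$, and that (A3) is trivial if $l_j=0$.

\begin{assertion}\label{key}
If an admissible triple exists, then $\xi\in\DA$. Such a triple exists if $\limsup_{x\to\infty}x^{-\eps}t(x)>0$ for some $\eps>0$.
\end{assertion}

\subsection{Limits along an admissible triple}
\begin{lemma}\label{local}
There is $\alpha_0\in(0,1)$, depending only on $\Theta$, with the following property. For any admissible triple, each subsequence contains a further one along which $t(xn_j)/g_j\to cx^\alpha$ for all $x>0$, where $c>0$ and $\alpha\in\{\alpha_0,1\}$.
\end{lemma}
\begin{proof}
We write $n,g,l$ for $n_j,g_j,l_j$ and put $T:=\tau_l/g$. By concavity, $\omega$ is finite everywhere. By Lemma \ref{time}, all moments of $T$ are bounded for starting points of order $O(n)$.

By a \emph{limit at $x$} we mean a limit in law of $T$ under $\mmp_{x_j}$, along a subsequence with $x_j/n\to x$. Limits at $0$ vanish by (A1). By (A3) and the convergence of types theorem, every non-degenerate limit is of the type of $\Theta$. In particular, there is $\vartheta<1$ such that
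\begin{equation}\label{atom}
\text{no non-degenerate limit has an atom of mass larger than $\vartheta$.}
\end{equation}

Consider the measures $\nu_j:=(g/n)\sum_kkp_k\delta_{k/n}$, with distribution functions $\nu_j(x)=xg/t(xn)$ for $xn\ge1$. Pass to a subsequence along which $\nu_j(x)\to\nu(x)\in[0,\infty]$ at the continuity points of a non-decreasing right-continuous function $\nu$. We identify $\nu$ with a measure, which may have an atom at $0$. At continuity points, $\nu(x)\ge x/\omega(x)>0$. By (A2), $x_0:=\sup\{x:\nu(x)<\infty\}>0$. We have to show that $\nu(x)=Cx^{1-\alpha}$ for all $x>0$.

\smallskip\noindent\emph{Step 1. If $\nu$ is constant near $0$, then it is constant everywhere.}
Otherwise, after multiplying $n$ by a constant, $\nu=d\in(0,\infty)$ on $(0,10)$ and $\nu>d$ on $(10,\infty)$. Call jumps exceeding $9n$ big. Above $11n$, each jump is big with probability at least $c/g$. By Lemma \ref{big}(a), with probability at least $1/2$ the small jumps among the first $c'g$ add up to less than $n/2$. Hence $q^*:=q(\lfloor12n\rfloor)$ satisfies $q^*\ge c''(1/2-q^*)$, and is bounded away from $0$. By Lemma \ref{big}(b), for every small $q>0$ there are $m_j$ with $q(m_j)\to q$ and, along a subsequence, $m_j/n\to x\in[9,12]$.

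Uniformly in $\eps n<z\le12n$, the variable $I_z1_{\{I_z\le9n\}}$ has mean $(d+o(1))n/g$ and second moment $o(n^2/g)$. Apply Wald's identities at $\tau_{\eps n}$, and let $\eps\downarrow0$ using (A1). It follows that the small jumps made up to time $\tau_l$ add up to $(dT+o_P(1))n$. This sum is $(x+o(1))n$ if there is no big jump, and at most $3n$ otherwise. So there is a limit with mass $1-q$ at $x/d$ and mass $q$ on $[0,3/d]$. For small $q$ this contradicts (\ref{atom}).

A constant $\nu$ corresponds to $\alpha=1$. From now on we assume that $\nu$ is not constant on any interval $(0,\eps)$.

\smallskip\noindent\emph{Step 2. After a shift of $\Theta$, we have $\Theta>0$ and every limit at $x\in(0,x_0)$ has the form $a\Theta$ with $a>0$.}
Lemma \ref{big}(a) with $b=x'n$, $x<x'<x_0$, gives $\limsup\mmp_{x_j}\{T\le s\}\le Cs$. So a limit at $x$ has no atom at $0$.

However, $0$ belongs to its support. Indeed, given $s>0$, choose $0<\delta'<\delta<x_0$ with $\omega(\delta)<s/2$ and $\nu((\delta',\delta))>0$. Above $\delta n$, each jump exceeds $\delta'n$ with probability at least $c/g$. Hence $\mmp_{x_j}\{\tau_{\delta n}\le sg\}$ is bounded away from $0$. By Lemma \ref{time}, so is $\mmp_{x_j}\{T\le2s\}$. Thus the limit is non-degenerate and has left endpoint $0$, which proves the claim.

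\smallskip\noindent\emph{Step 3. In Step 2 we have $a=cx^\alpha$, where $\alpha\in(0,1]$ depends only on $\Theta$.}
Put $K(\lambda):=\log\me e^{\lambda\Theta}$, and for continuity points $b\in(0,x_0)$ of $\nu$ put
$$
\Phi_b(u):=\int_{[0,b]}\frac{1-e^{-uy}}{y}\,\nu(dy),\qquad u>0 .
$$
Here and below, integrands are extended to $y=0$ by continuity. We have $\Phi_b(u)\ge cu\,\nu(1/u)\to\infty$ as $u\to\infty$, and any two of these functions differ by a bounded amount. So they are all asymptotically equivalent to one of them, say $\Phi$.

Let $a\Theta$ be a limit at $x$ along $x_j$, and let $\eps<x<x'<x_0$, where $\eps,x'$ are continuity points. The quantity
$$
1-\me e^{-uI_z/n}=\frac1{gF(z)}\int_{[0,z/n]}\frac{1-e^{-uy}}{y}\,\nu_j(dy)
$$
is non-decreasing in $z$, because $I_z$ is stochastically increasing. It is therefore at least $(\Phi_\eps(u)+o(1))/g$ for $z>\eps n$, and at most $(\Phi_{x'}(u)+o(1))/g$ for $1\le z\le x'n$.

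Put $W_k:=\exp(\lambda k/g+uZ_k/n)$. If $0<\lambda<\Phi_\eps(u)$ and $j$ is large, then $W$ is a supermartingale up to time $\tau_{\eps n}$. Hence
\begin{equation}\label{super}
\me_{x_j}e^{\lambda T}\ \le\ e^{ux_j/n}\max_{y\le\eps n}\me_ye^{\lambda T}.
\end{equation}
Given $\lambda$, we may choose $\eps$ with $\lambda\omega(\eps)<1$, and then $u$ with $\Phi_\eps(u)>\lambda$. The maximum is then bounded by Lemma \ref{time}. So all exponential moments of $T$ are bounded and converge together with the laws, and $K$ is finite.

Every limit along starting points $y_j\le\eps n$ is $a'\Theta$ with $0\le a'\le a_\eps:=\omega(\eps)/\me\Theta$. Let $\eps$ be so small that $a_\eps<a$. Then (\ref{super}) and the convexity of $K$ give $K(a\lambda)\le ux+K(a_\eps\lambda)\le ux+(a_\eps/a)K(a\lambda)$.

On the other hand, if $\lambda>\Phi_{x'}(u)$, then $W$ is a submartingale up to the bounded time $\tau_l$, so that $K(a\lambda)\ge ux$. As $K^{-1}$ is increasing and concave, we obtain
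$$
(1-a_\eps/a)\,a\,\Phi_\eps(u)\ \le\ K^{-1}(ux)\ \le\ a\,\Phi_{x'}(u).
$$
Since $a_\eps\to0$ as $\eps\downarrow0$, it follows that $K^{-1}(ux)\sim a\Phi(u)$ as $u\to\infty$.

Thus $a=a(x)$ depends on $x$ only, and $K^{-1}(ux)/K^{-1}(uy)\to a(x)/a(y)$ for $x,y\in(0,x_0)$. So $K^{-1}$ is regularly varying with some index $\alpha\in[0,1]$, and $a(x)=cx^\alpha$. Finally, $\alpha>0$ because $a(0+)=0$.

\smallskip\noindent\emph{Step 4. $\nu(x)=Cx^{1-\alpha}$ on $(0,x_0)$.}
Fix a continuity point $x<x_0$ and an integer $r>1/\alpha$, and put $f(y):=y^{\alpha r}$. Start the chain at $\lfloor xn\rfloor$, and let $k:=\lfloor sg\rfloor$. The Markov property gives $\me(T-k/g)_+^r=\me\,\me_{Z_k}T^r$. By Step 3, $\me_zT^r=c^r\me\Theta^rf(z/n)+o(1)$ uniformly in $z\le xn$. Hence
\begin{equation}\label{dyn}
\me(cx^\alpha\Theta-s)_+^r\ =\ c^r\,\me\Theta^r\,\lim_j\me f(Z_k/n).
\end{equation}
At the state $z\ge1$, the expected decrement of $f(Z/n)$ equals
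$$
\frac1{gF(z)}\int_{[0,z/n]}\frac{f(z/n)-f(z/n-y)}{y}\,\nu_j(dy).
$$
This is $O(1/g)$ uniformly in $z\le xn$. If $z/n\to x$, it is $(\Lambda+o(1))/g$, where $\Lambda:=\int_{[0,x]}y^{-1}(f(x)-f(x-y))\,\nu(dy)$. By Lemma \ref{big}(a), $\me(x-Z_k/n)\le Cs+o(1)$. So the limit in (\ref{dyn}) is $f(x)-s\Lambda+o(s)$ as $s\downarrow0$.

Differentiating (\ref{dyn}) at $s=0$ shows that $\Lambda=c_rx^{\alpha(r-1)}$, with $c_r$ independent of $x$. In terms of the measure $\nu^x(du):=x^{\alpha-1}\nu(x\,du)$ on $[0,1)$, this reads
$$
\int\frac{1-(1-u)^{\alpha r}}{u}\,\nu^x(du)=c_r .
$$
Subtracting consecutive equations, we find that the integrals of $(1-u)^{\alpha r}$ against $u^{-1}(1-(1-u)^\alpha)\,\nu^x(du)$ do not depend on $x$, for all large $r$. By the Weierstrass theorem, $\nu^x$ does not depend on $x$. Neither does its total mass $x^{\alpha-1}\nu(x)$. As $\nu$ is not constant, $\alpha<1$, and we call this number $\alpha_0$. (If this case never occurs, $\alpha_0$ is arbitrary.)

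\smallskip\noindent\emph{Step 5. $x_0=\infty$.}
Suppose that $x_0<\infty$. By Step 4 we can choose $\eta_j\downarrow0$ so slowly that $\nu_j(x_0-\eta_j)$ is bounded and $\nu_j(x_0+\eta_j)\to\infty$. Call jumps exceeding $b:=(x_0-\eta_j)n$ big. Then $R:=g\,\mmp\{b<\xi\le(x_0+\eta_j)n\}\to\infty$.

Start at $m^*:=\lceil(x_0+\eta_j+R^{-1/3})n\rceil$. By Lemma \ref{big}(a), the small jumps among the first $\lceil gR^{-1/2}\rceil$ add up to $o_P(R^{-1/3}n)$. So $q(m^*)\to1$. By Lemma \ref{big}(b), for each $q\in(0,1)$ there are $m_j\sim x_0n$ with $q(m_j)\to q$.

Now start at $m_j$. For $0<\delta<x_0$ and $z>b$ we have $\me(I_z\wedge\delta n)\ge\mu(\delta n)$. Hence $\me\tau_b\le2t(\delta n)$ for large $j$, and so $\me\tau_b=o(g)$ by (A1). A big jump can only occur up to time $\tau_b$, and it leads to a state of order $o(n)$. So $T=o_P(1)$ on the event that a big jump occurs. By Lemma \ref{big}(a), the probability that there is no big jump and $T\le s$ is at most $Cs$. We obtain a limit whose mass at $0$ is exactly $q$. For $q>\vartheta$ this contradicts (\ref{atom}).
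\end{proof}

\subsection{From subsequences to regular variation}
\begin{lemma}\label{global}
If an admissible triple exists, then $t$ is regularly varying with index in $(0,1]$.
\end{lemma}
\begin{proof}
Fix $\rho\in(0,\alpha_0)$. Let $m_j$ be the least number of the form $m=2^in_j$, $i\ge0$, with $t(2m)<2^\rho t(m)$, and put $m_j:=\infty$ if there is none. Then
\begin{equation}\label{potter}
t(u)\le C(u/x)^\rho\,t(x),\qquad n_j\le u\le x\le m_j .
\end{equation}
By Lemma \ref{local}, $m_j/n_j\to\infty$ and $t(n_j)\asymp g_j$.

Suppose that every $m_j$ is finite. Then $g_j=o(t(m_j))$, and (\ref{potter}) gives $\Gamma(l_j,\delta m_j)\le O(g_j)+C\delta^\rho t(m_j)$. So $(m_j,t(m_j),l_j)$ is admissible. Lemma \ref{local} yields $\liminf t(2m_j)/t(m_j)\ge2^{\alpha_0}$, a contradiction.

Hence $m_j=\infty$ for some $j$. Now (\ref{potter}) shows that $(x_i,t(x_i),0)$ is admissible for every sequence $x_i\to\infty$. By Lemma \ref{local} and dominated convergence, every such sequence has a subsequence along which $t(yx_i)/t(x_i)\to y^\alpha$ for all $y>0$ and $G(2x_i)/G(x_i)\to2^\alpha$, with $\alpha\in\{\alpha_0,1\}$. The function $G(2x)/G(x)$ is continuous, so its limit points form an interval. Thus $\alpha$ is the same for all subsequences.
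\end{proof}

\subsection{The case of index one}
\begin{lemma}\label{one}
If $\mu$ is slowly varying, then $\xi\in\DA$.
\end{lemma}
\begin{proof}
Let $(S_k)$ be the random walk with step $\xi$, and put $N_n:=\min\{k:S_k\ge n\}$ and $U_n:=n-S_{N_n-1}$. By \cite[Lemmas 2.1 and 2.2]{IM}, $X_n$ can be realized as $N_n-1+X'_{U_n}$, where the $X'_m$ are copies of $X_m$ independent of $(N_n,U_n)$.

Slow variation of $\mu$ implies $t(x)\bar F(x)\to0$, $G\sim t$, $N_n/t(n)\tp1$ and $S_k/\psi(k)\tp1$. Here $\psi$ is an asymptotic inverse of $t$, and is regularly varying with index $1$; see \cite[Section 8.8]{BGT}.

Let $z_n$ be the least integer with $t(n)\bar F(z_n)\le1$. Then $z_n\to\infty$ and $z_n=o(n)$. By Wald's identity, the walk visits an interval of length $y\ge1$ at most $Ct(y)$ times on average. So $\mmp\{y<U_n\le y'\}\le C\bar F(y)t(y')$, and
$$
\mmp\{U_n>\eps z_n\}\le C\big(\bar F(\eps z_n)t(z_n)+\bar F(z_n)t(\delta n)+\bar F(\delta n)t(n)\big)\le C\delta+o(1)
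$$
for all $\eps,\delta\in(0,1)$. Thus $U_n=o_P(z_n)$, and Lemma \ref{time} gives
\begin{equation}\label{XN}
X_n-N_n=o_P(t(z_n)).
\end{equation}
In particular, $X_n/t(n)\tp1$, so that $b_n\sim t(n)$ and $a_n=o(t(n))$.

We use the following inversion. Let $k_n$ be integers, $d_n\to\infty$ and $d_n=o(k_n)$. Then, along any subsequence and for any $\Theta'$,
\begin{equation}\label{inv}
\frac{N_n-k_n}{d_n}\dod\Theta'\quad\text{implies}\quad\frac{n-S_{k_n}}{\psi(d_n)}\dod\Theta'.
\end{equation}
Indeed, for $k=k_n+\lfloor ud_n\rfloor$ we have $\{N_n>k\}=\{S_k<n\}$ and $S_k-S_{k_n}=(u+o_P(1))\psi(d_n)$.

Suppose that $a_n=o(t(z_n))$ along a subsequence. Then (\ref{XN}) and (\ref{inv}) give $(n-S_{\lfloor b_n\rfloor})/z_n\tp0$. The criterion for degenerate convergence forces $b_n\bar F(z_n/2)\to0$, contrary to $t(n)\bar F(z_n-1)>1$. Hence $a_n\ge ct(z_n)\to\infty$, and $(N_n-b_n)/a_n\dod\Theta$.

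Since $0\le N_{n+1}-N_n\le1$, convergence of types gives $a_{n+1}\sim a_n$ and $b_{n+1}-b_n=o(a_n)$. So for the least $n=n(k)$ with $b_n\ge k$ we have $b_n-k=o(a_n)$. By (\ref{inv}), $(n-S_k)/\psi(a_n)\dod\Theta$ as $k\to\infty$ through all integers. This means that $\xi\in\DA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{global}, $\mu$ is regularly varying with index $1-\alpha\in[0,1)$. If $\alpha=1$, Lemma \ref{one} applies. If $\alpha<1$, Karamata's theorem shows that $\bar F(x)=\int_{(x,\infty)}y^{-1}\mu(dy)$ is regularly varying with index $-\alpha$.

For the second assertion we use record points, in the manner of P\'olya peaks. Let $0<\rho<\eps\wedge1$. Since $G\ge t$, the function $G(x)/x^\rho$ is unbounded, and it tends to $0$ as $x\downarrow0$. So there are $n_j\to\infty$ with $G(\delta n_j)\le\delta^\rho G(n_j)$ for all $\delta\le1$. Moreover, $2t(n_j/2)\ge G(n_j)-G(n_j/2)\ge cG(n_j)$. Thus $(n_j,G(n_j),0)$ is admissible.
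\end{proof}

\section{Results for almost decreasing probabilities}\label{mono}
In this section (M) holds and $\me\xi=\infty$.

\subsection{Loss of memory}
\begin{lemma}\label{basic}
For all large $y$ the following holds.
\begin{enumerate}
\item[(a)] $t(z)\asymp t(y)$ for $y\le z\le2y$.
\item[(b)] For $x\ge y$ we have $\mmp_x\{Z_{\tau_y}>5y/6\}\ge c$, and $\mmp_x\{Z_{\tau_y}=u\}\le C/y$ for $u\le y/2$.
\item[(c)] $\mmp_z\{Z_k>2y/3\}\ge1/2$ for $5y/6<z\le y$ and $k\le ct(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (M), $\mu(k)\ge ck^2p_k$ and hence $\mu(2y)\le C\mu(y)$, which gives (a). Decomposing according to the last state above $y$, we get $\mmp_x\{Z_{\tau_y}=u\}\le\kappa\,\mmp_x\{Z_{\tau_y}=u'\}$ for $u\le u'\le y-k_0$. This gives (b). Part (c) follows from Lemma \ref{big}(a).
\end{proof}

Call $w=2^i$ \emph{active} if $\mu(2w)\ge\frac32\mu(w)$. If $w$ is not active, then $t(2w)\ge\frac43t(w)$. For the rest of the section we assume that there are infinitely many active levels. Let $w_1<w_2<\cdots$ be those exceeding a large constant, and put $s_k:=t(w_k)$, $w_0:=0$ and $w_k:=-1$ for $k<0$. We call $(w_{k-1},w_k]$ the $k$th \emph{block}.

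Within a block, $t$ grows geometrically along the powers of $2$. Together with Lemma \ref{basic}(a) and (\ref{Vt}), this shows that for integers $x$ in block $k\ge1$, with $s_0:=0$,
\begin{equation}\label{block}
s_{k-1}\le\Gamma(w_{k-1},x)\le Ct(x),\quad t(x)\le Cs_k,\quad V(x)\asymp t(x)^2+\sum_{i<k}s_i^2 .
\end{equation}
By Lemma \ref{basic}(b), for $y$ in block $k$ and $x\ge y$,
\begin{equation}\label{skip}
\mmp_x\{Z_{\tau_y}\le w_{k-l}\}\le C2^{-l},\qquad l\ge0 .
\end{equation}

Let $w=w_k$. Then $\mmp\{w<\xi\le2w\}\ge1/(4s_k)$, so by (M)
\begin{equation}\label{plow}
p_m\ge\frac{c}{w_ks_k},\qquad k_0\le m\le w_k .
\end{equation}
Combining this with Lemma \ref{basic}(c) for $y=3w/2$, we obtain
\begin{equation}\label{minor}
\mmp_z\{\tau_w=m,\ Z_m=u\}\ge\frac{c}{ws_k}
\end{equation}
for $5w/4<z\le3w/2$, $1\le m\le cs_k$ and $w/2\le u\le w-k_0$. By Lemma \ref{basic}(b), a chain started above $3w/2$ enters $(5w/4,3w/2]$ with probability at least $c$.

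Put $T_i:=\tau_{w_i}$ and $Y_i:=Z_{T_i}$.

\begin{lemma}\label{mix}
There is $\rho<1$ such that, for $1\le i\le k$ and $x,x'>w_k$, the laws of $Y_i$ under $\mmp_x$ and $\mmp_{x'}$ are at total variation distance at most $\rho^{k-i}$.
\end{lemma}
\begin{proof}
Fix $i$. For $k>i$ let $\delta_k$ be the supremum of these distances over $x,x'>w_k$, and put $\delta_k:=1$ for $k\le i$.

Let $k>i$. By (\ref{minor}), the two laws of $Y_{k-1}$ can be coupled so that the positions agree with probability at least $c$. By (\ref{skip}), the smaller of the two positions is at most $w_{k-l}$ with probability at most $C2^{-l}$. Hence, for every $L\ge1$,
$$
\delta_k\le(1-c)\delta_{k-L}+C\sum_{l\ge L}2^{-l}\delta_{k-l-1}.
$$
Choose first $L$ and then $\rho<1$ such that $(1-c)\rho^{-L}+C\sum_{l\ge L}2^{-l}\rho^{-l-1}\le1$. Induction on $k$ gives $\delta_k\le\rho^{k-i}$.
\end{proof}

\subsection{A martingale decomposition}
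Fix an integer $r\ge4$, and then $\gamma<1$ with $\gamma^2>\rho$ and $\gamma^r>1/2$. For $x$ in block $k\ge1$ put
$$
\hat t(x):=t(x)+\sum_{i<k}\gamma^{k-i}s_i .
$$
If $1\le y\le x$ and $y$ is in block $k-l$, then $\hat t(y)\le C\gamma^{-l}\hat t(x)$ by (\ref{block}).

The process $k\wedge A+h(Z_k)$ is a martingale. Sampling it at the times $T_i$, we obtain under $\mmp_x$
$$
A-h(x)=\sum_{i=1}^kD_i,\qquad D_i:=T_{i-1}-T_i+h(Y_{i-1})-h(Y_i).
$$
Here $D_k,D_{k-1},\ldots,D_1$ are martingale differences, and $D_i=0$ unless $Y_i$ is in block $i$. Put $u_k:=\hat t(x)$ and $u_i:=\hat t(w_i)$ for $i<k$. By (\ref{block}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{usum}
\sum_{i\le k}u_i^2\le CV(x).
\end{equation}

\begin{lemma}\label{mart}
Let $x$ be in block $k\ge1$. Norms are taken under $\mmp_x$.
\begin{enumerate}
\item[(a)] If $y\le x$ is in block $k-l$, then $|h(x)-h(y)|\le C\gamma^{-l}\hat t(x)$ and $|v(x)-v(y)|\le C\gamma^{-2l}\hat t(x)^2$.
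\item[(b)] For integers $1\le y\le x$ we have $\|h(Z_{\tau_y})-h(y)\|_2\le C\hat t(y)$ and $\|v(Z_{\tau_y})-v(y)\|_1\le C\hat t(y)^2$.
\item[(c)] $\|D_i\|_r\le Cu_i$ and $\|A-h(x)\|_r\le C\sqrt{V(x)}$.
\item[(d)] If $i<k$ and $2w_i\le x$, then $\me_xD_{i+1}^2\ge cs_i^2$. Moreover, $V(x)\le C(v(x)+t(x)^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m\in\{1,2\}$. Suppose that $f_i$ vanishes outside block $i$ and that $|f_i|\le C\hat t^{\,m}$, for each $i\ge1$. Put $H(x):=\sum_i\me_xf_i(Y_i)$. For $y$ as in (a), estimate the terms with $i\ge k-l$ directly and the others by Lemma \ref{mix}. This gives
\begin{equation}\label{osc}
|H(x)-H(y)|\le C\hat t(x)^m\sum_{i\le k}\gamma^{-m(k-i)}\rho^{(k-l-i)_+}\le C\gamma^{-ml}\hat t(x)^m .
\end{equation}
By Lemma \ref{time} and (\ref{block}), we may take $m=1$ and $f_i(z)=\me_zT_{i-1}$ on block $i$. Then $H=h$, and the first half of (a) follows.

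Together with (\ref{skip}), Lemma \ref{time} and $\gamma^r>1/2$, this gives $\me_z|D_i|^r\le C\hat t(z)^r$ for $z$ in block $i$. Hence $\|D_i\|_r\le Cu_i$. Burkholder's and Minkowski's inequalities and (\ref{usum}) complete the proof of (c).

Let $d_i(z):=\me_zD_i^2$ on block $i$, and $d_i:=0$ elsewhere. Then $v(x)=\sum_i\me_xd_i(Y_i)$, so (\ref{osc}) with $m=2$ gives the second half of (a). Part (b) follows from (a) and (\ref{skip}).

For (d) put $w=w_i$, and note that $T_{i+1}\le\tau_{3w/2}\le T_i$. So $\me_xD_{i+1}^2$ is at least the second moment of the martingale increment between $\tau_{3w/2}$ and $T_i$. With probability at least $c$, the starting point $z$ of this increment lies in $(5w/4,3w/2]$. By (\ref{minor}), the conditional second moment is then at least
$$
\frac{c}{ws_i}\sum_{w/2\le u\le w-k_0}\ \sum_{1\le m\le cs_i}(m+h(u)-h(z))^2\ \ge\ c's_i^2 .
$$
Summing over $i$ and using (\ref{block}) and Lemma \ref{basic}(a) gives the last claim.
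\end{proof}

Since $r$ was arbitrary, the second bound in (c) holds for every $r$, with a constant depending on $r$.

\section{Proof of Theorem \ref{clt}}\label{pclt}
We have $t(x)^2=o(V(x))$, and in particular $t(x)=x^{o(1)}$. So $\me\xi=\infty$, and there are infinitely many active levels. Lemma \ref{mart}(c,d) gives $v(x)\asymp V(x)$, and shows that all moments of $(A-h(x))/\sqrt{v(x)}$ are bounded.

Put $u^*:=\max_{i\le k}u_i$. Then $u^*\le C\max_{y\le x}t(y)=o(\sqrt{V(x)})$. By (\ref{usum}),
$$
\sum_i\me_xD_i^4\le C(u^*)^2V(x)=o(v(x)^2),
$$
which is Lyapunov's condition.

The sum of the conditional variances is $Q:=\sum_id_i(Y_i)$, and $\me_xQ=v(x)$. Let $i<m\le k$. The variable $d_m(Y_m)$ vanishes unless $Y_m>w_{m-1}$. On that event, Lemma \ref{mix} gives
$$
|\me_x[d_i(Y_i)\mid Y_m]-\me_xd_i(Y_i)|\le Cu_i^2\rho^{m-i}.
$$
So the covariance of $d_i(Y_i)$ and $d_m(Y_m)$ is at most $Cu_i^2u_m^2\rho^{m-i}$ in absolute value. The same bound is trivial for $i=m$. Therefore $\md_xQ\le C(u^*)^2V(x)=o(v(x)^2)$, and $Q/v(x)\tp1$. The martingale central limit theorem \cite[Corollary 3.1]{HH} completes the proof.

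\section{Proof of Theorem \ref{main}}\label{pmain}
If $\bar F(n)\le Cn^{-\eps}$ with $\eps\le1$, then $\mu(n^2)\le n+n^2\bar F(n)\le Cn^{2-\eps}$. So (P) implies
\begin{equation}\label{poly}
\limsup_{x\to\infty}x^{-\eps}t(x)>0\quad\text{for some }\eps>0 .
\end{equation}
By (\ref{Vt}), $V$ is then not slowly varying. Since $\xi\in\DA$ implies (P), the last assertion of the theorem follows. The implication (ii)$\Rightarrow$(i) follows from \cite{IM} and Theorem \ref{clt}.

Assume (i). If $\me\xi<\infty$, then $\xi\in\DA$ by \cite[Theorem 1.2]{IM}. Let $\me\xi=\infty$. If (\ref{poly}) holds, Proposition \ref{key} applies. This covers (P), and also the case of finitely many active levels. It remains to consider the setting of Section \ref{mono} when $V$ is not slowly varying. By Proposition \ref{key}, it suffices to construct an admissible triple.

\smallskip\noindent\emph{Step 1. Choice of a subsequence.}
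There are arbitrarily large $x$ with $t(x)^2\ge cV(x)$. By (\ref{block}), there are infinitely many $k$ with $s_k^2\ge cV(w_k)$. Let $k\to\infty$ along these, and put
$$
g:=s_k,\qquad n:=2w_k,\qquad y_i:=2^{-i}w_k,\quad i\ge0 .
$$
Then $v(n)\asymp V(n)\asymp g^2$ by Lemma \ref{mart}(c,d). By Lemma \ref{mart}(c), $\Theta$ has finite moments of all orders. We normalize it to have mean $0$ and variance $1$. Convergence of types and uniform integrability show that, for any starting points $z\le n$,
\begin{equation}\label{type}
v(z)/g^2\to a^2,\ a\ge0,\quad\text{implies}\quad(A-h(z))/g\dod a\Theta\ \text{ under }\mmp_z .
\end{equation}

Pass to a subsequence along which $v(n)/g^2\to\sigma^2$ and, for each $i$, $t(y_i)/g\to t_i$ and $v(y_i)/g^2\to\sigma_i^2$. We have $t_i\ge2^{-i}$, and $\sum t_i^2<\infty$ by (\ref{Vt}). If $y_i$ is in block $k'$, then $s_{k'-m}\le\min(C^mt(y_i),Cg)$ for $m\ge1$. Hence
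$$
\eps_i:=\limsup\hat t(y_i)/g\ \to\ 0,\qquad i\to\infty .
$$

For $x\ge y_i$ and $\tau=\tau_{y_i}$ we have
\begin{equation}\label{vardec}
v(x)=\md_x(\tau+h(Z_\tau))+\me_xv(Z_\tau).
\end{equation}
By Lemma \ref{mart}(b), it follows that $\sigma_i^2\ge\sigma_{i'}^2-C\eps_{i'}^2$ for $i'>i$. So $\sigma_i$ converges to a limit $\sigma_\infty\le\inf_i\sigma_i$. For $x=n$, the first term in (\ref{vardec}) is at least $\me_nD_{k+1}^2\ge cg^2$. Thus $\sigma>\sigma_\infty$.

Finally, fix $i$ and $\eps>0$. Lemma \ref{basic}(c) and (\ref{plow}) give, for large $k$,
\begin{equation}\label{fast}
\mmp_{y_i}\{\tau_{y_{i+1}}\le\eps g,\ Z_{\tau_{y_{i+1}}}=u\}\ge\frac{c(i,\eps)}{y_i},\qquad 0\le u\le y_{i+1}.
\end{equation}

\smallskip\noindent\emph{Step 2. $\Theta$ is bounded from below.}
By Lemma \ref{mart}(a), we can fix $i$ and $a\in(0,\sigma)$ such that $v(z)\le a^2g^2$ for $y_{i+2}<z\le y_i$ and all large $k$. For these $z$ we also have $|h(z)-h(n)|\le Cg$. In this step constants may depend on $i$.

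Stop the chain at $\tau_{y_{i+1}}$, and use first Lemma \ref{basic}(b) and then (\ref{fast}). For every $s$ this gives
\begin{align*}
\mmp_n\{A\le s\}&\le\max_{y_{i+2}<z\le y_{i+1}}\mmp_z\{A\le s\}+\frac C{y_i}\sum_{u\le y_{i+2}}\mmp_u\{A\le s\}\\
&\le C\max_{y_{i+2}<z\le y_i}\mmp_z\{A\le s+g\}.
\end{align*}
Take $s=h(n)-ug$. By (\ref{type}), $\mmp\{\sigma\Theta<-u\}\le C\,\mmp\{a\Theta\le C-u\}$ for large $u$. Hence, for a fixed $\lambda\in(1,\sigma/a)$ and all large $u$,
$$
\mmp\{\Theta<-\lambda u\}\ge c\,\mmp\{\Theta<-u\}.
$$
If $\Theta$ were unbounded from below, iteration would give a polynomial lower bound on its left tail. This is impossible, because all moments are finite. Let $-\theta<0$ be the left endpoint of the support of $\Theta$.

\smallskip\noindent\emph{Step 3. $\sigma_\infty=0$ and $\sum t_i<\infty$.}
Fix $i<i'$ and $\eps>0$. By (\ref{fast}), with probability bounded away from $0$, the chain started at $y_i$ reaches some $z\in(y_{i'+1},y_{i'}]$ within $\eps g$ steps. By (\ref{type}), again with probability bounded away from $0$, it is then absorbed within $h(z)-\theta\sqrt{v(z)}+\eps g$ further steps. On the other hand, $\mmp_{y_i}\{A\le h(y_i)-(\theta\sigma_i+\eps)g\}\to0$. Replacing $z$ by $y_{i'}$ with the help of Lemma \ref{mart}(a), we conclude that
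$$
\limsup\frac{h(y_i)-h(y_{i'})}{g}\le\theta(\sigma_i-\sigma_{i'})+C\eps_{i'} .
$$
Here and below $C$ does not depend on $i$ and $i'$.

By Lemma \ref{mart}(b), $h(y_i)-h(y_{i'})\ge\me_{y_i}\tau_{y_{i'}}-C\hat t(y_{i'})$. By Lemma \ref{basic}(b,c), the mean time spent in $(y_{m+1},y_m]$ is at least $ct(y_m)$ for $i\le m<i'$. Letting $i'\to\infty$, we obtain
\begin{equation}\label{R1}
0<R_i:=\sum_{m\ge i}t_m\le C(\sigma_i-\sigma_\infty)<\infty .
\end{equation}
Next, $\Gamma(y_{i'},y_i)\le C\sum_{m=i}^{i'}t(y_m)$. So (\ref{vardec}), Lemma \ref{time} and Lemma \ref{mart}(b) give $\sigma_i^2-\sigma_\infty^2\le CR_i^2$. Together with (\ref{R1}) this yields $\sigma_\infty R_i\le CR_i^2$. Since $R_i\to0$, it follows that $\sigma_\infty=0$.

\smallskip\noindent\emph{Step 4. The triple.}
Let $i(k)\to\infty$ so slowly that $l:=y_{i(k)}$ tends to infinity, $\hat t(l)^2+v(l)=o(g^2)$, and $\sum_{m=i}^{i(k)}t(y_m)/g\to R_i$ for each $i$. Then $(w_k,g,l)$ satisfies (A1), because $\omega(2^{-i})\le CR_i$. It satisfies (A2) with $\delta=1$. By Lemma \ref{mart}(b), uniformly in $x>l$,
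$$
\me_x(A-\tau_l-h(l))^2=\me_xv(Z_{\tau_l})+\me_x(h(Z_{\tau_l})-h(l))^2=o(g^2),
$$
which gives (A3). The proof is complete.

\section{Proof of Theorem \ref{const}}\label{pconst}
The sequence $(p_k)$ is regularly varying with index $-1$, so (M) holds. By Karamata's theorem, $t(k)\sim1/(kp_k)$ is slowly varying, and hence so is $V(x)=\int_0^xt(u)^2du/u$. All large powers of $2$ are active, and Potter's bounds give $\hat t\le Ct$.

Put $\Delta_z:=\log(z+1)-\log(z+1-I_z)$. Jumps of size at most $\eps z$ contribute $O(\eps/t(z))$ to $\me\Delta_z$ and to $\me\Delta_z^2$. The other jumps form a Riemann sum. Therefore, for $r=1,2$,
$$
t(z)\,\me\Delta_z^r\ \to\ m_r:=\int_0^1|\log(1-u)|^r\,\frac{du}{u}=r!\,\zeta(r+1).
$$

Fix $\Lambda\ge1$. Let $y<y'\le x$ be integers with $y\to\infty$ and $y'/y\to e^\Lambda$, and put $B:=\tau_y-\tau_{y'}$. In what follows, $O(1)$ denotes a term whose $L^2(\mmp_x)$-norm is, for large $y$, bounded by a constant independent of $x$ and $\Lambda$. By Lemma \ref{basic}(b),
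$$
\log(Z_{\tau_{y'}}+1)-\log(Z_{\tau_y}+1)=\Lambda+O(1).
$$
By Doob's decomposition, the left-hand side also equals $(m_1+o(1))B/t(y)+W$, where $\me_xW=0$ and $\me_xW^2=(m_2+o(1))\me_xB/t(y)$. For fixed $\Lambda$, the variable $B/t(y)$ is bounded in $L^2$ by Lemma \ref{time}. It follows that
$$
\frac{\me_xB}{t(y)}=\frac\Lambda{m_1}+O(1),\qquad
\frac{\sqrt{\md_xB}}{t(y)}=\Big(\frac{m_2\Lambda}{m_1^3}\Big)^{1/2}+O(1).
$$
By Lemma \ref{mart}(b), the second relation remains true if $B$ is replaced with the martingale increment $B+h(Z_{\tau_y})-h(Z_{\tau_{y'}})$.

Now sum over the consecutive levels $\lfloor e^{-i\Lambda}x\rfloor$, $i=0,1,\ldots$, down to a fixed large level. The remaining part of the path has bounded mean and variance. Since $G(y')-G(y)\sim\Lambda t(y)$ and $V(y')-V(y)\sim\Lambda t(y)^2$, we obtain for large $x$
$$
\Big|\frac{h(x)}{G(x)}-\frac1{m_1}\Big|\le\frac C\Lambda,\qquad
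\Big|\frac{v(x)}{V(x)}-\frac{m_2}{m_1^3}\Big|\le\frac C{\sqrt\Lambda}.
$$
It remains to let $\Lambda\to\infty$.

\section{Proof of Theorem \ref{counter}}\label{pcounter}
Put $\pi_k:=1/(k\log^2(k+1))$. We choose integers $n_i$ with $n_{i+1}\ge n_i^2$, and add the weight $\eps_i:=1/(i\log n_i)$ at $n_i$. After normalization this is the second distribution. The first one is obtained by placing all the additional weight at $1$ instead. Theorem \ref{const} applies to the first distribution.

Both tails are equivalent to the same multiple of $1/\log x$, because $\sum_{m\ge i}\eps_m\le2\eps_i$. The two truncated means are equivalent outside the intervals $[n_i,n_i\log^2n_i]$. These intervals contribute $O(\log^4x\log\log x)$ to $V(x)$. So both functions $V$ are equivalent to the same multiple of $\log^5x$.

Suppose that $n_1,\ldots,n_{i-1}$ have been chosen. Transition probabilities depend only on ratios of weights. So below $n:=n_i$ the chain coincides with the one having only the first $i-1$ additional weights, to which Theorem \ref{const} applies. As $n\to\infty$ with $i$ fixed, $A$ is thus asymptotically normal under $\mmp_{n-1}$.

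Now put $y:=\lfloor n^{i/(i+1)}\rfloor$, start at $n+y$, and call jumps exceeding $y$ big. Note that $\sum_{y<k\le n+y}\pi_k\sim\eps_i$. The first big jump occurs after $O_P(\log n)$ steps, and the preceding jumps add up to $O_P(y/\log n)=o_P(y)$. With probability tending to $1/2$, this jump has size $n$ and leads to a state $y(1-o_P(1))$. Otherwise it has size $o_P(n)$ and leads to a state $n(1-o_P(1))$ below $n$. By Theorem \ref{const}, $A/\log^3n$ converges in law to a variable taking two values $C$ and $C(i/(i+1))^3$, each with probability $1/2$.

Choose $n_i$ so large that, after affine transformations, the laws of $A$ from these two starting points are within L\'evy distance $1/i$ of the standard normal law and of the symmetric Bernoulli law, respectively. Later choices do not affect these laws. Hence $X_n$ has non-degenerate subsequential limits of two different types, and (\ref{conv}) fails.

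\begin{rem}
Even for non-increasing $(p_k)$, slow variation of the tail does not imply (\ref{conv}). Take a very sparse sequence $n_i$, put $m_i:=\lfloor n_i\log^2n_i\rfloor$, replace $\pi_k$ by $\pi_{m_i}$ for $n_i\le k\le m_i$, and normalize. Then still $\bar F(x)\sim c/\log x$, so $\xi\notin\DA$. At $x=n_i\log n_i$ we have $t(x)^2\asymp V(x)\asymp\log^6x$, so $V$ is not slowly varying. By Theorem \ref{main}, there is no non-degenerate limit.
\end{rem}

\section{Possible generalizations}\label{general}
Theorem \ref{main} leaves out those distributions which satisfy $\bar F(n)=n^{-o(1)}$ and violate (M). For them we do not have a criterion. Theorem \ref{counter} shows that the implication (ii)$\Rightarrow$(i) fails in this class, and that a criterion must depend on finer information than the asymptotics of $\bar F$ and $V$.

We do not know whether (i)$\Rightarrow$(ii) holds for all $\xi$. Proposition \ref{key} reduces this question to constructing an admissible triple whenever (\ref{conv}) holds, $\me\xi=\infty$ and $V$ is not slowly varying.

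\end{document}
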